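\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Variational formula for Laplace transforms]{A short proof of the
variational formula for Laplace transforms on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a measurable function on the classical Wiener space
$(W,H,\mu)$, with values in $\R\cup\{\infty\}$ and with
$0<E[e^{-f}]<\infty$. We give a short proof of the formula
$$
-\log E[e^{-f}]=\inf\left(E\left[f\circ(I_W+u)+\half|u|_H^2\right]:\,
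u\in L^2_a(\mu,H)\right),
$$
obtained by \"Ust\"unel for $f\in L^p(\mu)$ and $e^{-f}\in L^q(\mu)$,
$p^{-1}+q^{-1}=1$. We complete a square, and we make the square
uniformly small by switching between step drifts at stopping times. The
function $f$ is never regularized. For this reason it need not be
integrable, which answers a question of Hariya and Watanabe. The same
square gives the entropy criterion for the existence of an adapted left
inverse, and the characterization and uniqueness of the minimizer.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

\noindent
Let $\mu$ be the Wiener measure on $W=C_0([0,1],\R^d)$ and let $H$ be the
Cameron--Martin space, with norm $|h|_H^2=\int_0^1|\dot h_s|^2ds$. We
write $L^2_a(\mu,H)$ for the square integrable maps $u:W\to H$ whose time
derivative is adapted to the Brownian filtration. Given a Wiener
functional $f$, the cost of the shift $U=I_W+u$ is
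$$
J(u)=E\left[f\circ U+\half|u|_H^2\right],
$$
and our subject is the identity
\begin{equation}\label{formula}
-\log E[e^{-f}]=\inf\left(J(u):\,u\in L^2_a(\mu,H)\right).
\end{equation}
The reason to expect it is explained in the introduction of \cite{U14}.
The probability $\nu$ proportional to $e^{-f}\mu$ has a drift $v$ such that
$I_W+v$ is a $\nu$-Brownian motion, and completing a square gives
\begin{equation}\label{square}
J(u)=-\log E[e^{-f}]+\half E\left[|u+v\circ U|_H^2\right].
\end{equation}
The last term vanishes when $U$ is a strong solution of
\begin{equation}\label{sde}
dU_t=-\dot v_t\circ U\,dt+dW_t\,.
\end{equation}
Such a solution may fail to exist, even for a bounded $\dot v$
(cf.\ \cite{Tsi}), and this is the difficulty in (\ref{formula}).

Bou\'e and Dupuis \cite{BD} proved (\ref{formula}) for bounded $f$, and
their argument was simplified by Zhang \cite{Zh} and by Lehec \cite{Le}.
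The main theorem of \"Ust\"unel's paper \cite[Theorem~7]{U14} gives it for
$f\in L^p(\mu)$, $e^{-f}\in L^q(\mu)$, $p^{-1}+q^{-1}=1$. His proof uses
Ornstein--Uhlenbeck smoothing and the change of variables formula of the
Malliavin calculus. Hariya \cite{Ha} weakened the hypotheses, and Hariya
and Watanabe \cite{HW} reduced them to $f,\,e^{-f}\in L^1(\mu)$. Their
proof, which adapts that of Lehec, is the simplest earlier one known to
us. It replaces $e^{-f}$ by smooth cylindrical densities, shows with the
Clark--Ocone formula that the drifts of these densities are Lipschitz,
solves the corresponding equations (\ref{sde}), and passes to the limit in
the entropies. At the end of \cite[Section~2]{HW} it is left open whether
the integrability of $f$ can be dropped.

Here none of these four steps is needed. We keep the drift $v$ as it is
and we show that {\bf the equation (\ref{sde}) can always be solved
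strongly up to a uniformly small error}: for every $\eps>0$ there is an
adapted $u$ with
$$
|u+v\circ U|_H^2\le\eps\qquad\mu\text{-almost surely}.
$$
In view of (\ref{square}) this settles (\ref{formula}). To find $u$, take
step drifts $b^1,b^2,\dots$ converging quickly to $v$. Use $b^1$ in place
of $v$ until the accumulated squared error is $\eps/2$, then $b^2$ until a
further $\eps/4$ has been spent, and so on. Almost surely there are only
finitely many switches, and between two of them the equation is an
explicit recursion. The tools are the It\^o formula and representation
theorem, the Girsanov theorem and the density of the step processes. The
whole proof of (\ref{formula}) consists of Lemmas
\ref{drift-lem}--\ref{square-lem} and Theorems \ref{switch-thm} and
\ref{main-thm}. It assumes only $0<E[e^{-f}]<\infty$, so it contains
\cite[Theorem~7]{U14} and answers the question of \cite{HW} on the time
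interval $[0,1]$.

Several ingredients are not ours. The drift $v$ is that of F\"ollmer
\cite{Fo}. The relation (\ref{square}) is in \cite{U14}, under an
integrability assumption on $v\circ U$. The inversion of a single step
drift by recursion is used in \cite{BD}, and again in \cite{Ha}. To our
knowledge the new point is the switching rule, which turns an
approximation in probability into an almost sure bound.

The same square yields in a few lines the companion results of
\cite{U14}: the entropy of $U\mu$ equals the energy of $u$ if and only if
$U$ has an adapted left inverse (Theorem~3 there), and a minimizer of $J$
is characterized by its law and its invertibility and is unique
(Theorems~8 and~9 there). In the last section we apply (\ref{formula}) to
hard constraints. We show there that the word ``adapted'', which is
implicit in \cite[Theorem~3]{U14}, cannot be omitted, and we point out a
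conflict with \cite[Theorem~12]{U14}.

\section{\bf Notation and preliminary lemmas}

\noindent
We denote by $(W_t)$ the coordinate process, by $(\calB_t)$ its natural
filtration and by $(\calF_t)$ the $\mu$-completion of the latter. The
symbol $E$ is the expectation under $\mu$, $T\ga$ is the image of a measure
$\ga$ under a map $T$, and $H(\ga|\mu)=\int\log(d\ga/d\mu)\,d\ga$ is the
relative entropy, equal to $\infty$ unless $\ga\ll\mu$.

For a probability $\ga\ll\mu$, let $L^0_a(\ga,H)$ be the set of
\emph{drifts} $u=\int_0^\cdot\dot u_s\,ds$ with $\dot u$ predictable and
$|u|_H<\infty$ $\ga$-a.s. Those with $|u|_H\in L^2(\ga)$ form
$L^2_a(\ga,H)$. A measurable process adapted to the completed filtration
agrees $dt\times d\ga$-a.e.\ with a $(\calB_t)$-predictable one, and we
always choose such a version. Thus $\dot u_t(w)$ is defined for every $w$
and depends only on $w|_{[0,t]}$. A \emph{step drift} $b$ is given by
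$\dot b=\sum_ic_i1_{(t_i,t_{i+1}]}$, where $(t_i)$ is a finite
deterministic grid and $c_i$ is bounded and $\calB_{t_i}$-measurable. We
write $U=I_W+u$, $V=I_W+v$, and
$$
\delta u=\int_0^1\dot u_s\cdot dW_s,\qquad S(u)=\delta u+\half|u|_H^2\,,
$$
so that $e^{-S(u)}$ is the Girsanov exponential of $u$. We use the
following textbook facts (cf.\ \cite[Chapters IV, V, VIII]{RY}).
\begin{itemize}
\item \emph{Step drifts are dense.} For $v\in L^0_a(\ga,H)$ there are step
drifts $b^k$ with $|v-b^k|_H\to0$ in $\ga$-probability.
\item \emph{It\^o representation.} If $L\in L^1(\mu)$, then
$L_t=E[L|\calF_t]=E[L]+\int_0^t\ell_s\cdot dW_s$ for a predictable $\ell$
with $\int_0^1|\ell_s|^2ds<\infty$ a.s.
\item \emph{Girsanov theorem.} If this $L$ is a probability density, then
$W_t-\int_0^t\ell_sL_s^{-1}ds$ is a Brownian motion under $L\mu$. If $X$
is a Brownian motion under $\ga$ and $\xi$ is a drift with
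$|\xi|_H\in L^\infty(\ga)$, then $X+\xi$ is a Brownian motion under a
probability equivalent to $\ga$.
\end{itemize}
Brownian motions are understood with respect to $(\calB_t)$. The last fact
implies that $U\mu\ll\mu$ for every $u\in L^0_a(\mu,H)$. Indeed, let $u^n$
be $u$ stopped when $\int_0^t|\dot u_s|^2ds$ reaches $n$. Then
$(I_W+u^n)\mu\sim\mu$, and almost surely $u^n=u$ for large $n$.

\begin{lemma}[F\"ollmer]\label{drift-lem}
Let $\nu=L\mu$ be a probability. There is $v\in L^0_a(\nu,H)$, called the
drift of $\nu$, such that $V=I_W+v$ is a Brownian motion under $\nu$ and
$L=e^{-S(v)}$ $\nu$-a.s.
\end{lemma}

\begin{proof}
The continuous martingale $L_t\ge0$ stays at zero once it gets there, so
$\min_tL_t>0$ $\nu$-a.s. Hence $\dot v_t=-\ell_tL_t^{-1}1_{\{L_t>0\}}$
defines an element of $L^0_a(\nu,H)$. The two assertions are the Girsanov
theorem and the It\^o formula for $\log L_t$ under $\nu$.
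\end{proof}

\begin{lemma}\label{energy-lem}
For $\xi\in L^0_a(\mu,H)$, the negative part of $S(\xi)$ is integrable and
$E[S(\xi)]=\half E[|\xi|_H^2]$, whether this is finite or not.
\end{lemma}

\begin{proof}
A positive local martingale is a supermartingale, so $E[e^{-S(\xi)}]\le1$.
Thus $S(\xi)^-$ is integrable and, by the Jensen inequality,
$E[S(\xi)]\ge0$. With $\xi^n$ stopped as above we have
$S(\xi)=S(\xi^n)+S(\xi-\xi^n)$, hence
$E[S(\xi)]\ge E[S(\xi^n)]=\half E[|\xi|_H^2\wedge n]$. This settles the
case $E[|\xi|_H^2]=\infty$. In the other case $E[\delta\xi]=0$.
\end{proof}

\begin{lemma}\label{square-lem}
Let $v$ be the drift of $\nu=L\mu$. If $u\in L^0_a(\mu,H)$ and
$U\mu\ll\nu$, then
\begin{equation}\label{pathwise}
S(u)=\log L\circ U+S(u+v\circ U)\qquad\mu\text{-a.s.}
\end{equation}
\end{lemma}

\begin{proof}
We have $(\delta v)\circ U=\delta(v\circ U)+(v\circ U,u)_H$. For a step
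drift this is an identity between finite sums, and it passes to limits in
probability because $U\mu\ll\nu$. Therefore
\[
-\log L\circ U=\delta(v\circ U)+(v\circ U,u)_H+\half|v\circ U|_H^2
=S(u+v\circ U)-S(u)\,.\qedhere
\]
\end{proof}

\section{\bf Exact and approximate inversion of adapted shifts}

\begin{definition}
A measurable map $T:W\to W$ is a \emph{left inverse} of $U$ if
$T\circ U=I_W$ $\mu$-a.s. It is \emph{adapted} if each $T_t$ agrees
$U\mu$-a.s.\ with a $\calB_t$-measurable function. In this case $U$
generates the filtration $(\calF_t)$ up to null sets.
\end{definition}

\noindent
We first recover the entropy criterion of \cite[Theorems 2 and 3]{U14}; see
\cite{U09,La} for its earlier forms. It is not used in the proof of
(\ref{formula}).

\begin{theorem}\label{entropy-thm}
Let $u\in L^2_a(\mu,H)$ and let $v$ be the drift of $U\mu$. Then
\begin{equation}\label{gap}
\half E[|u|_H^2]=H(U\mu|\mu)+\half E[|u+v\circ U|_H^2]\,.
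\end{equation}
In particular $H(U\mu|\mu)\le\half E[|u|_H^2]$. Equality holds if and only
if $U$ has an adapted left inverse, and then $V=I_W+v$ is such an inverse.
\end{theorem}

\begin{proof}
Take expectations in (\ref{pathwise}) with $\nu=U\mu$. By Lemma
\ref{energy-lem} this gives (\ref{gap}). Put
$r=u+v\circ U=V\circ U-I_W$. If equality holds, then $r=0$, so $V$ is an
adapted left inverse. Conversely, suppose that $U$ has an adapted left
inverse. By Lemma \ref{drift-lem}, $V\circ U$ is a Brownian motion in the
filtration of $U$, which is now $(\calF_t)$. Hence $r$ is a continuous
martingale of finite variation starting from zero, and $r=0$.
\end{proof}

\noindent
The next theorem is the key step. Notice that it assumes nothing about the
density of $\nu$.

\begin{theorem}\label{switch-thm}
Let $\nu\ll\mu$ be a probability with drift $v$ and let $\eps>0$. There is
$u\in L^0_a(\mu,H)$ such that $U\mu\sim\nu$, $U$ has an adapted left
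inverse, and
$$
|u+v\circ U|_H^2\le\eps\qquad\mu\text{-a.s.}
$$
\end{theorem}

\begin{proof}
\emph{Switching.} Choose step drifts $b^k$, $k\ge1$, such that the sets
$G_k=\{|v-b^k|_H^2<2^{-k}\eps\}$ satisfy $\nu(G_k)\to1$. Then
$G=\bigcup_kG_k$ has full $\nu$-measure. Define $(\calB_{t+})$-stopping
times by $\tau_0=0$ and
$$
\tau_k=1\wedge\inf\Big(t\ge\tau_{k-1}:\,
\int_{\tau_{k-1}}^t|\dot v_s-\dot b^k_s|^2ds\ge2^{-k}\eps\Big),
$$
and let $\dot a=\sum_k\dot b^k\,1_{(\tau_{k-1},\tau_k]}$. On $G_k$ we have
$\tau_k=1$. Hence, on $G$, finitely many of these intervals cover $(0,1]$
and
$$
|a-v|_H^2\le\sum_k2^{-k}\eps=\eps\,.
$$
By the Girsanov theorem, $A=I_W+a=V+(a-v)$ is a Brownian motion under some
probability $\ga\sim\nu$. In particular $A\ga=\mu$.

\emph{Inversion of $A$.} Put $Y^0=I_W$. Given $Y^{k-1}$, let
$\sigma=\tau_{k-1}\circ Y^{k-1}$ and define the continuous process $Y^k$ by
$$
Y^k_t=Y^{k-1}_t\quad(t\le\sigma),\qquad
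dY^k_t=dW_t-\dot b^k_t\circ Y^k\,dt\quad(t>\sigma).
$$
This is a finite recursion: on each cell of the grid of $b^k$, the drift is
a constant determined by the path up to the left end of the cell. So $Y^k$
is defined everywhere and it is $(\calF_t)$-adapted.

Let $w\in G$ and $x=A(w)$. On $(\tau_{k-1}(w),\tau_k(w)]$ we have
$dw_t=dx_t-\dot b^k_t(w)\,dt$, which is the same recursion. Moreover, a
path which agrees with $w$ on $[0,\tau_k(w)]$ has the same
$\tau_1,\dots,\tau_k$, since its error integrals reach their thresholds at
the same instants. It follows by induction on $k$ that $Y^k(x)=w$ on
$[0,\tau_k(w)]$. Consequently $Y^k(A(w))=w$ for all large $k$.

Since $\ga(G)=1$ and $A\ga=\mu$, the sequence $(Y^k)$ is $\mu$-a.s.\
eventually constant. Its limit $U$ is adapted and $U\circ A=I_W$
$\ga$-a.s. Hence $U\mu=\ga$. Also $A\circ U\circ A=A$ $\ga$-a.s., that is,
$A\circ U=I_W$ $\mu$-a.s. Thus $A$ is an adapted left inverse of $U$, and
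$U=I_W+u$ with $u=-a\circ U$. Finally $u+v\circ U=(v-a)\circ U$, whose
squared norm is at most $\eps$ almost surely.
\end{proof}

\section{\bf The variational formula for the Laplace transform}

\noindent
In this section and the next one, $f:W\to\R\cup\{\infty\}$ is measurable
and
\begin{equation}\label{hyp}
0<Z=E[e^{-f}]<\infty\,.
\end{equation}
We put $L=e^{-f}/Z$ and $\nu=L\mu$, and $v$ is the drift of $\nu$. The
statement of \cite[Theorem~7]{U14} also contains an infimum over measures,
for which we recall the classical Gibbs identity.

\begin{lemma}\label{gibbs-lem}
If $\ga$ is a probability with $H(\ga|\mu)<\infty$, then $f^-\in L^1(\ga)$
and
$$
\int_Wf\,d\ga+H(\ga|\mu)=-\log Z+H(\ga|\nu)\ge-\log Z\,.
$$
\end{lemma}

\begin{proof}
Let $K=d\ga/d\mu$. The Young inequality $f^-K\le e^{f^-}+K\log K$ gives the
first claim. If $\ga(f=\infty)>0$, both sides of the identity are infinite.
Otherwise $\ga\ll\nu$, and we integrate
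$\log(d\ga/d\nu)=\log K+f+\log Z$ with respect to $\ga$.
\end{proof}

\begin{theorem}\label{main-thm}
Under {\rm(\ref{hyp})}, $J(u)$ is well defined in $\R\cup\{\infty\}$ for
every $u\in L^2_a(\mu,H)$, and
\begin{align*}
-\log E[e^{-f}]
&=\inf\Big(\int_Wf\,d\ga+H(\ga|\mu):\,\ga\text{ a probability},\
H(\ga|\mu)<\infty\Big)\\
&=\inf\Big(E\left[f\circ(I_W+u)+\half|u|_H^2\right]:\,
u\in L^2_a(\mu,H)\Big).
\end{align*}
This holds in particular if $f\in L^p(\mu)$ and $e^{-f}\in L^q(\mu)$ with
$p^{-1}+q^{-1}=1$.
\end{theorem}

\begin{proof}
Let $u\in L^2_a(\mu,H)$. If $f\circ U<\infty$ a.s., then $U\mu\ll\nu$ and
(\ref{pathwise}) reads
$$
f\circ U+S(u)=-\log Z+S(u+v\circ U)\,.
$$
By Lemma \ref{energy-lem}, $f^-\circ U$ is integrable and (\ref{square})
holds. Applied to $f\wedge0$, this shows that $f^-\circ U$ is integrable
for every $u\in L^2_a(\mu,H)$, so that $J(u)=\infty$ in the remaining case
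$\mu(f\circ U=\infty)>0$. Together with Lemma \ref{gibbs-lem}, this proves
that both infima are at least $-\log Z$.

For the converse, assume first that $f$ is bounded below, so that
$\log L\le C$ for a constant $C$. Then $\ga=\nu$ attains the first infimum.
Take $u$ from Theorem \ref{switch-thm}. By (\ref{pathwise}) we have
$S(u)\le C+S(u+v\circ U)$, and Lemma \ref{energy-lem} gives
$E[|u|_H^2]\le2C+\eps$. Hence $u\in L^2_a(\mu,H)$, and by (\ref{square})
$$
J(u)\le-\log Z+\eps/2\,.
$$
So both infima equal $-\log Z$. For a general $f$ we have
$f\le f\vee(-n)$, hence both infima are at most
$-\log E[e^{-f}\wedge e^n]$, which decreases to $-\log Z$.
\end{proof}

\begin{remark}
In \cite{U14}, a functional with $E[(1+|f|)e^{-f}]<\infty$ is called
\emph{tamed} when (\ref{formula}) holds. By Theorem \ref{main-thm} this is
no additional restriction.
\end{remark}

\section{\bf Characterization of the optimal drift}

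\noindent
We can now prove the characterization and the uniqueness in
\cite[Theorems 8 and 9]{U14}, under the sole hypothesis (\ref{hyp}).

\begin{theorem}\label{min-thm}
For $u\in L^2_a(\mu,H)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ minimizes $J$;
\item[(ii)] $U\mu=\nu$ and $U$ has an adapted left inverse.
\end{enumerate}
In this case $v\in L^2_a(\nu,H)$, $V\circ U=I_W$ $\mu$-a.s.\ and
$U\circ V=I_W$ $\nu$-a.s. Moreover $U$ is the only strong solution of
{\rm(\ref{sde})} whose law is absolutely continuous with respect to $\nu$.
In particular $J$ has at most one minimizer.
\end{theorem}

\begin{proof}
By Theorem \ref{entropy-thm} we may take $\ga=U\mu$ in Lemma
\ref{gibbs-lem}, which gives
$$
J(u)+\log Z=H(U\mu|\nu)+\left(\half E[|u|_H^2]-H(U\mu|\mu)\right).
$$
Both terms on the right are nonnegative. By Theorem \ref{main-thm}, (i)
means that they both vanish, and by Theorem \ref{entropy-thm} this is (ii).
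The same theorem then gives $V\circ U=I_W$, which is (\ref{sde}). From
$v\circ U=-u$ we get $v\in L^2_a(\nu,H)$, and from $U\circ V\circ U=U$ we
get $U\circ V=I_W$ $\nu$-a.s. If $V\circ U'=I_W$ and $U'\mu\ll\nu$, then
$U'=U\circ V\circ U'=U$ $\mu$-a.s.
\end{proof}

\begin{remark}
The drift $v$ is determined only $\nu$-a.s., so the condition on the law of
a solution is what gives a meaning to (\ref{sde}). If $f<\infty$ a.s., then
$\nu\sim\mu$, the condition holds for every shift by an element of
$L^0_a(\mu,H)$, and $V$ is a two-sided inverse of $U$ under $\mu$. The
expression of $\dot v$ through a Sobolev derivative in
\cite[Theorem~8]{U14} is, up to sign, our $\dot v_t=-\ell_t/L_t$ with
$\ell_t$ written in the Clark--Ocone form $E[D_tL|\calF_t]$.
\end{remark}

\section{\bf Applications to constraints and to non-adapted inverses}

\begin{corollary}\label{set-cor}
For every measurable $B\subset W$ with $\mu(B)>0$,
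$$
-\log\mu(B)=\inf\left(\half E[|u|_H^2]:\,u\in L^2_a(\mu,H),\
U\in B\ \ \mu\text{-a.s.}\right),
$$
and the infimum may be restricted to shifts with an adapted left inverse.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main-thm} to the function equal to $0$ on $B$ and to
$\infty$ elsewhere. It is bounded below, so the nearly optimal shifts are
those of Theorem \ref{switch-thm}.
\end{proof}

\begin{remark}
This contradicts \cite[Theorem~12]{U14}, according to which this function
is not tamed when $B$ is $H$-convex and $0<\mu(B)<1$. The last step of the
proof given there deduces $u=0$ from the relations
$$
E\left[\exp\left(-\half\lambda(1+\lambda)|u|_H^2\right)\right]
=\mu(B)^\lambda,\qquad\lambda\ge0\,.
$$
That deduction is not valid. These relations hold when $|u|_H^2$ is
distributed as the first passage time at the level $-\log\mu(B)$ of a real
Brownian motion with drift $1/2$.
\end{remark}

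\noindent
In \cite{U14} a left inverse is only required to be measurable, while the
proof of Theorem~3 there treats it as adapted. When $E[e^{-S(u)}]=1$, as in
\cite{U09}, the two notions agree. Indeed, $U$ is then an
$(\calF_t)$-Brownian motion under $Q=e^{-S(u)}\mu\sim\mu$. So, if
$T\circ U=I_W$ and $g$ is bounded, the variable
$g(W_t)=E_Q[g(T_t\circ U)|\calF_t]$ is a function of $U|_{[0,t]}$. In
general they differ, and Theorem \ref{entropy-thm} is false for inverses
which are only measurable. In the example below, a drift modelled on that
of Tsirelson \cite{Tsi} hides one bit of the path until time $1/2$, and
Corollary \ref{set-cor} is used to reveal this bit afterwards.

\begin{example}
Let $d=1$, $t_k=2^{-k}$ and $I_k=(t_{k+1},t_k]$ for $k\ge1$. Let
$\beta_k\in\{0,1\}$ be the parity of
$\lfloor(W_{t_k}-W_{t_{k+1}})/t_{k+1}\rfloor$, and put $\dot u=\beta_{k+1}$
on $I_k$. Since $I_k$ has length $t_{k+1}$,
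\begin{equation}\label{parity}
\beta_k\circ U\equiv\beta_k+\beta_{k+1}\pmod2\,.
\end{equation}
By Corollary \ref{set-cor} there are $u^{(0)},u^{(1)}\in L^2_a(\mu,H)$
whose shifts are left invertible and satisfy $U^{(0)}_1<0<U^{(1)}_1$ a.s.
The Brownian motion $W'_s=\sqrt2\,(W_{(1+s)/2}-W_{1/2})$ is independent of
$\calF_{1/2}$, and we extend $u$ to an element of $L^2_a(\mu,H)$ by
$$
u_{(1+s)/2}=u_{1/2}+2^{-1/2}\,u^{(\beta_1)}_s(W'),\qquad0\le s\le1\,.
$$
The sign of $U_1-U_{1/2}$ determines $\beta_1$. Knowing $\beta_1$, we
recover $W'$ from the left inverse of $U^{(\beta_1)}$. We also recover all
the $\beta_k$ from (\ref{parity}), hence $u$ and $W$ on $[0,1/2]$. Thus $U$
has a measurable left inverse.

If $U$ had an adapted left inverse, we could write
$\beta_1=g(U|_{[0,1/2]})$ a.s. Let $\Theta=I_W+\theta$, where
$\dot\theta=2\beta_{k+1}-1$ on $I_k$ and $\dot\theta=0$ on $(1/2,1]$. Then
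$\beta_k\circ\Theta=1-\beta_k$ for all $k$, and therefore $U\circ\Theta=U$
on $[0,1/2]$. As $\Theta\mu\ll\mu$, we may compose the relation for
$\beta_1$ with $\Theta$. This gives $1-\beta_1=\beta_1$, which is absurd.
By Theorem \ref{entropy-thm}, $H(U\mu|\mu)<\half E[|u|_H^2]$.
\end{example}

\end{document}
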